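\documentclass[aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Exact low-frequency density of states of random elastic networks and of a jammed soft spheres model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vibrational density of states (DOS) of laplacian random block matrices in $d$ dimensions. The network is a random $z_0$-regular graph with an added Erd\H{o}s-R\'enyi graph of average degree $\zeta$. For $d\ge2$, $z_0\ge 2d$ and $Z=z_0+\zeta>2d$ we prove that the cumulative function of the DOS behaves as $c\,\omega^{z_0-d+1}$ for $\omega\to0$, and we give a formula for $c$. This establishes, in integrated form, the $\omega^4$ law seen numerically for $d=3$, $Z=7$, and shows that the exponent $4$ is special to $z_0-d=4$.

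With an angular cutoff $K$ between contacts, we determine how the tail changes and we find the exact lower edge of the spectrum. For $d=3$ and $Z=7,8,9$ there is no gap for any $K\le1/2$. On regular networks the DOS tends to the shifted Kesten-McKay DOS with parameter $Z/d$ if and only if the contacts of a typical sphere tend to a tight frame. In $d=1$ we prove the conjectured convergence to this DOS as $\zeta\to0$, uniformly on the whole frequency axis.
\end{abstract}
\maketitle

\section{Introduction}

Packings of soft spheres at the isostatic point $Z=2d$ have a DOS $D(\omega)$ with a plateau extending to zero frequency \cite{ohern}. For $Z>2d$ the low frequencies are depleted. In computer glasses the non-phononic modes which remain there follow the law $D(\omega)\sim\omega^4$ \cite{lerner}.

In \cite{parisi} the contact network was replaced by a random regular graph with independent random contact versors. The tails of the distribution of the local resolvent were traced there to spheres with nearly coplanar contacts, by a heuristic argument on the smallest eigenvalue of a Wishart matrix.

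In \cite{benetti} this model was extended to the graphs ${\cal G}_{(z_0,\zeta)}$, formed by a random $z_0$-regular graph and an Erd\H{o}s-R\'enyi graph of average degree $\zeta$. Numerical work gave $D(\omega)\sim\omega^4$ for ${\cal G}_{(7,0)}$ in $d=3$, and showed that the exponent depends on the lowest coordination allowed. The limit $d\to\infty$, where the Marchenko-Pastur law appears, is understood \cite{parisi,PC,CPuniv}. We know of no earlier proof of a low-frequency law at finite $d\ge2$.

In \cite{pernici} the DOS of these models was compared with the shifted Kesten-McKay (SKM) DOS. For $d=1$ it was conjectured that the two cumulative functions approach each other as $\zeta\to0$, uniformly on intervals ending below the van Hove peak. For $d\ge2$ a cutoff $K$ on the angles between contacts was introduced. The simulations with large $K$ gave a DOS close to the SKM DOS with parameter $Z/d$, and a gap in place of the $\omega^4$ tail.

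In this paper we settle these questions by exact methods. Our main result, Theorem \ref{main}, is that the cumulative function of the DOS satisfies
\[
\Phi(\omega)\sim c\,\omega^{z_0-d+1},\qquad \omega\to0,
\]
for $d\ge2$, $z_0\ge2d$ and $Z>2d$, with an explicit expression for $c$. This is the integrated form of $D(\omega)\propto\omega^{z_0-d}$. The coplanarity mechanism and its power counting come from \cite{parisi,benetti}. What has to be proved is that no collective mode competes with it, even arbitrarily close to the isostatic point.

Section II defines the model. In section III we prove the $d=1$ conjecture. Section IV contains the proof of the main result. In section V we study the effect of the cutoff on the tail and on the gap, and we explain when the SKM DOS appears.

\section{Random block matrix model on the tree}

As the number $N$ of nodes grows, ${\cal G}_{(z_0,\zeta)}$ converges locally to a random tree $T$ with root $o$. Every node of $T$ has $z_0$ \emph{regular} edges. It also has a Poisson number, with mean $\zeta$, of \emph{extra} edges leading away from the root. For $z_0=2$ the finite regular graph is a ring. The ball of radius $n$ around a node $x$ is denoted by $B_n(x)$.

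Each node $x$ carries a \emph{star}, that is, a versor $v_{xy}\in\R^d$ for each neighbor $y$. The Hessian $M$ is defined by the energy of a displacement $u$,
\begin{equation}
\langle u,Mu\rangle=\En(u)=\sum_{\{x,y\}}e_{xy}^2,\qquad e_{xy}=v_{xy}\cdot u_x+v_{yx}\cdot u_y .
\end{equation}
On a tree one can rotate the stars one after the other so that $v_{yx}=-v_{xy}$, without changing the spectrum. This gives the usual laplacian block matrix. We may therefore take the stars to be independent.

In the random elastic network ($K=0$) the versors of a star are independent and uniform. In the model with cutoff ($0<K<2$) we take $\zeta=0$ and condition the star on
\begin{equation}
v_{xy}\cdot v_{xw}\le1-K,\qquad y\ne w. \label{cut}
\end{equation}
We assume that (\ref{cut}) can be satisfied with strict inequalities, and we call such stars \emph{admissible}. On any finite tree this model is equivalent to the uniform measure on the configurations satisfying the cutoff. In \cite{pernici} the versors were instead produced by a greedy algorithm. We write $f$ for the density of the star with respect to independent uniform versors. It is bounded, and $f=1$ for $K=0$.

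The cumulative function of the DOS is
\begin{equation}
\Phi(\omega)=\frac1d\,\E\tr\big[1_{[0,\omega^2]}(M)\big]_{oo}.
\end{equation}
For $K=0$ it is the $N\to\infty$ limit of the cumulative function on ${\cal G}_{(z_0,\zeta)}$, since the spectral moments are given by tree walks.

We use standard facts on unimodular networks \cite{AL,bordenave}. The operator $M$ is essentially self-adjoint on finitely supported displacements. Call an object \emph{covariant} if it is built from the tree, the stars and possibly independent labels, without reference to the root. The \emph{density} of a covariant set $W$ is $\Prob(o\in W)$. The mass transport principle states that $\E\sum_yg(o,y)=\E\sum_yg(y,o)$ for covariant $g\ge0$.

Covariant bounded operators form a von Neumann algebra with the faithful trace $\tau(P)=\E\tr P_{oo}$. Hence two covariant projections whose ranges meet only in zero satisfy $\tau(P)+\tau(P')\le d$. Taking for $P'$ a spectral projection of $M$ gives the min-max principle:
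\begin{align}
\En(u)>\omega^2\|u\|^2\ \text{ for all nonzero } u\in\operatorname{ran}P&\quad\Longrightarrow\quad d\,\Phi(\omega)\le d-\tau(P),\label{up}\\
\En(u)\le\omega^2\|u\|^2\ \text{ for all } u\in\operatorname{ran}P&\quad\Longrightarrow\quad d\,\Phi(\omega)\ge\tau(P).\label{low}
\end{align}
The letter $C$ denotes constants independent of $\omega$, which may change from line to line.

\section{$d=1$ models}

For real $t\ge2$ the SKM DOS \cite{kesten,mckay,pernici} is
\begin{equation}
D_{\rm SKM}(\omega;t)=\frac{t\omega}{\pi}\frac{\sqrt{4(t-1)-(\omega^2-t)^2}}{t^2-(\omega^2-t)^2},\qquad |\omega-\sqrt{t-1}|<1 .
\end{equation}
Let $\Phi_{\rm SKM}(\omega;t)$ be its cumulative function. The conjecture of \cite{pernici} follows, in a stronger form, from the classical rank inequality.

\begin{theorem}
Let $d=1$, $z_0\ge2$ and $t=z_0+\zeta$.

(a) For all $\omega$ one has $0\le\Phi_{\rm SKM}(\omega;z_0)-\Phi(\omega)\le\zeta/2$. Moreover $\sup_{\omega\ge0}|\Phi(\omega)-\Phi_{\rm SKM}(\omega;t)|\to0$ as $\zeta\to0$.

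(b) If $z_0\le6$, the weight of the DOS above $\sqrt{t-1}+1$ is $\zeta/2+O(\zeta^2)$. All but $O(\zeta^2)$ of it lies in any fixed neighborhood of $\omega_*=(2+\sqrt2\,z_0)^{1/2}$.
\end{theorem}

\begin{proof}
Each extra edge adds to $M$ a positive semidefinite matrix of rank one, and there are $N(\zeta/2+o(1))$ such edges. Interlacing gives the inequality in (a). The SKM densities converge pointwise as $t\to z_0$, so their cumulative functions converge uniformly by Scheff\'e's lemma. This proves (a), and the upper bound $\zeta/2$ in (b).

Join the roots of two $z_0$-regular trees by an edge. Let $\psi=\pm(-h)^r$ at distance $r$ from the roots, with opposite signs on the two trees. The eigenvalue equations at the roots and away from them are
\[
\lambda=z_0(1+h)+2,\qquad \lambda=z_0+h^{-1}+(z_0-1)h .
\]
They give $h=\sqrt2-1$ and $\lambda=\omega_*^2$. The vector $\psi$ is square summable when $(z_0-1)h^2<1$, that is for $z_0\le6$. In that case $\omega_*>\sqrt{z_0-1}+1$.

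Given $\epsilon>0$, truncate $\psi$ at a radius $n$ so large that $\|(M-\omega_*^2)\psi\|\le\epsilon\|\psi\|$. Place a copy on each extra edge which has no other extra edge within distance $2n+3$. There are $\zeta/2-O(\zeta^2)$ copies per node. Different copies, together with their images under $M$, have disjoint supports. Their span therefore meets the spectral subspace $|M-\omega_*^2|>\epsilon$ only in zero, and (b) follows.
\end{proof}

For the small-world case $z_0=2$ one gets $\omega_*=2.1974$, in agreement with the spike at $2.1976(3)$ and the tail weight $0.50\,\zeta$ found in \cite{pernici}. For $z_0=3$ the limiting slope is also $1/2$, rather than the fitted value $0.4$. First-order expansions for a different sparse perturbation of a graph are given in \cite{KP}.

\section{Low-frequency density of states for $d\ge2$}

From now on, except in section V.C, we assume
\[
d\ge2,\qquad z_0\ge2d,\qquad Z=z_0+\zeta>2d ,
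\]
and we set $m=z_0-d$, so that $m\ge2$.

For a directed edge $xy$, the \emph{branch} $xy$ is the component of $y$ after the edge is removed. Its \emph{stiffness} $k_{xy}\in[0,1]$ is the infimum of $(1+v_{yx}\cdot u_y)^2$ plus the energy of the branch, over finitely supported $u$ on the branch. It is independent of the star at $x$. Set
\[
A_x=\sum_{y\sim x}k_{xy}\,v_{xy}v_{xy}^T,
\]
and let $A_{x\setminus y}$ be the same sum without the term $y$. Minimizing first over the sub-branches gives
\begin{equation}
k_{xy}=\min_{u\in\R^d}\big[(1+v_{yx}\cdot u)^2+u^TA_{y\setminus x}u\big]. \label{rec}
\end{equation}
When $A_{y\setminus x}$ is invertible this is the static cavity equation of \cite{parisi}:
\begin{equation}
k_{xy}^{-1}=1+v_{yx}^TA_{y\setminus x}^{-1}v_{yx},\qquad\text{so that}\qquad k_{xy}\ge\frac{\lmin(A_{y\setminus x})}{1+\lmin(A_{y\setminus x})}. \label{cav}
\end{equation}

Let $k_1,\dots,k_{z_0}$ be independent copies of the stiffness of a regular edge. Let $w_1,\dots,w_{z_0}$ be independent uniform versors in a fixed hyperplane $\R^{d-1}\subset\R^d$, and put $B=\sum_jk_jw_jw_j^T$, acting on $\R^{d-1}$. Let $b_n$ be the volume of the unit ball in $\R^n$. Let $\rho_d$ be the density at zero of one coordinate of a uniform versor in $\R^d$, and let $a_d=\E|\det(w_1,\dots,w_{d-1})|$. Define
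\begin{equation}
\Gamma=e^{-\zeta}\,\frac{b_{m+1}\,\rho_d^{\,m+1}}{a_d}\;\E\Big[f(w)\,\frac{\sqrt{\det B}}{\sqrt{k_1\cdots k_{z_0}}}\Big]. \label{Gamma}
\end{equation}

\begin{theorem}\label{main}
The constant $\Gamma$ is finite, and it is positive for $K=0$. As $\omega\to0$,
\[
\Phi(\omega)=\Big(\frac{\Gamma}{d}+o(1)\Big)\,\omega^{z_0-d+1}.
\]
\end{theorem}

For example, for $K=0$, $d=3$ and ${\cal G}_{(7,0)}$,
\[
\Phi(\omega)\sim\frac{\pi^3}{360}\,\E\Big[\sqrt{\det B/(k_1\cdots k_7)}\Big]\,\omega^5 .
\]
In $d=3$ the power is $\omega^6$ for ${\cal G}_{(8,0)}$, and it is $\omega^4$ for ${\cal G}_{(6,\zeta)}$ with any $\zeta>0$.

The proof has three parts. We show that all branches are rigid. We then count the small eigenvalues of the $d\times d$ matrix $A_o$. Finally we show that $M$ has, to leading order, the same number of small eigenvalues.

\subsection{Rigidity of the branches}

The first lemma is a form of Maxwell's count. Related rigidity results for infinite trees embedded in $\R^d$ are proved in \cite{peled}.

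\begin{lemma}\label{rigid}
Almost surely $k_{xy}>0$ for all directed edges.
\end{lemma}

\begin{proof}
Any $d$ versors of a star are linearly independent almost surely. By (\ref{rec}), $k_{xy}>0$ if and only if at least $d$ of the $k_{yw}$, $w\ne x$, are positive. Let $U$ be the set of nodes $x$ with at most $d$ positive $k_{xy}$. It is enough to show that $U$ is empty.

Add $\mu\|u\|^2$ to the energy, with $\mu>0$. The stiffnesses become $k^\mu_{xy}>0$, and they decrease to $k_{xy}$ as $\mu\downarrow0$. Equation (\ref{cav}) holds with $A^\mu_x=\mu+\sum_yk^\mu_{xy}v_{xy}v_{xy}^T$. Put $r_{xy}=1/k^\mu_{xy}$. The Sherman-Morrison formula gives
\[
\theta_{xy}:=k^\mu_{xy}\,v_{xy}^T(A^\mu_x)^{-1}v_{xy}=\frac{r_{yx}-1}{r_{xy}+r_{yx}-1},\qquad\text{and}\qquad \sum_{y\sim x}\theta_{xy}\le d .
\]

Let $x\in U$ and $y\sim x$. Then $k_{xy}$ and $k_{yx}$ are not both positive, so $\theta_{xy}+\theta_{yx}\to1$ as $\mu\to0$. If in addition $y\notin U$, then $k_{xy}>0$, hence $k_{yx}=0$ and $\theta_{xy}\to1$.

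Use mass transport to symmetrize $\theta$ on the edges inside $U$, and let $\mu\to0$ by dominated convergence. We get
\[
d\,\Prob(o\in U)\ge\tfrac12\,\E\Big[1_{o\in U}\big(\deg o+\#\{y\sim o:\,y\notin U\}\big)\Big].
\]
All degrees are at least $2d$. So every node of $U$ has degree exactly $2d$ and has all its neighbors in $U$. If $U$ were nonempty, $T$ would be $2d$-regular. This has probability zero, because $Z>2d$.
\end{proof}

\subsection{Small eigenvalues at a single node}

\begin{lemma}\label{ball}
Take $n\ge d$ versors of a star, and let $k_1,\dots,k_n$ be stiffnesses of regular or extra edges, independent of each other and of the star. Then
\begin{equation}
\Prob\Big(\lmin\Big(\sum_{j=1}^nk_jv_jv_j^T\Big)\le\omega^2\Big)\le C\omega^{n-d+1}. \label{sb}
\end{equation}
For both kinds of edges, $\Prob(k\le\omega^2)\le C\omega^m$ and $\E k^{-1/2}<\infty$.
\end{lemma}

\begin{proof}
Fix the $k_j$ and put $a_j=\sqrt{k_j}\,v_j$. On the event in (\ref{sb}) there is a versor $\xi$ with $|a_j\cdot\xi|\le\omega$ for all $j$. Let $J$ be a set of $d-1$ indices maximizing the volume $\operatorname{vol}(a_J)$ of the parallelepiped they span. Let $\nu_J$ be a unit normal to this span.

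For $i\notin J$, expand $\det(a_J,a_i)$ along the coordinate $\xi$. Each of the $d$ minors is at most $\operatorname{vol}(a_J)$ in absolute value, while $|\det(a_J,a_i)|=\operatorname{vol}(a_J)\,|a_i\cdot\nu_J|$. Therefore
\begin{equation}
|v_i\cdot\nu_J|\le d\,\omega/\sqrt{k_i},\qquad i\notin J. \label{slab}
\end{equation}
The normal $\nu_J$ depends only on $v_J$, and $f$ is bounded. So the probability in (\ref{sb}), given the $k_j$, is at most
\begin{equation}
C\sum_{|J|=d-1}\ \prod_{i\notin J}\min\big(1,\omega/\sqrt{k_i}\big). \label{cond}
\end{equation}

For a regular edge and $\omega\le1$, let $F(\omega)=\Prob(k\le\omega^2)$ and
\[
h(\omega)=\E\min(1,\omega/\sqrt k)=\omega g(\omega),\qquad g(\omega)=1+\int_\omega^1F(s)s^{-2}\,ds .
\]
Apply (\ref{cav}) and (\ref{cond}) to the $z_0-1$ regular sub-branches. This gives $F\le Ch^m$, hence $-\omega g'\le Ch^{m-1}g$ almost everywhere.

By Lemma \ref{rigid}, $h(\omega)\to0$. Since $m\ge2$, it follows that $g=O(\omega^{-\epsilon})$ for every $\epsilon>0$. Then $F=O(\omega^{m(1-\epsilon)})$, so the integral defining $g$ stays bounded. Thus $h\le C\omega$ and $F\le C\omega^m$.

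An extra edge also has $z_0-1$ or more regular sub-branches, so its stiffness obeys the same bound. As $m\ge2$, this gives $\E k^{-1/2}<\infty$ in both cases. Averaging (\ref{cond}) now proves (\ref{sb}).
\end{proof}

\begin{lemma}\label{local}
Let $\mathcal N(\omega)$ be the number of eigenvalues of $A_o$ in $[0,\omega^2]$. Both $\E\mathcal N(\omega)$ and $\Prob(\mathcal N(\omega)\ge1)$ equal $(\Gamma+o(1))\,\omega^{m+1}$.
\end{lemma}

\begin{proof}
By (\ref{sb}) with $n=z_0+1$, roots having an extra edge contribute $O(\omega^{m+2})$. With probability $e^{-\zeta}$ the root has none. In that case (\ref{cond}) is at most $C\omega^{m+1}\prod_jk_j^{-1/2}$, which is integrable. By dominated convergence we may fix the $k_j>0$.

Split according to the maximizing set $J$, breaking ties in a fixed order. Given $v_J$, write
\[
v_i=\sqrt{1-\omega^2\sigma_i^2}\,w_i+\omega\sigma_i\nu_J\quad(i\notin J),\qquad w_j=v_j,\quad\sigma_j=0\quad(j\in J).
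\]
By (\ref{slab}) only a bounded set of $\sigma\in\R^{m+1}$ contributes. Under the uniform measure, each $\sigma_i$ has density $\omega(\rho_d+o(1))$ on this set, and $w_i$ is a uniform versor in $\nu_J^\perp$. For almost all $w$, the density $f$ and the indicator that $J$ is maximizing converge to their values at $w$.

As $\omega\to0$, $d-1$ eigenvalues of $A_o$ tend to those of $B>0$. By the Schur complement formula the last one is $\omega^2(Q(\sigma)+o(1))$, where
\[
Q(\sigma)=\min_{y\in\nu_J^\perp}\sum_jk_j(\sigma_j+w_j\cdot y)^2 .
\]
So both quantities in the lemma are governed by the volume of $\{Q\le1\}$.

The linear map $(y,\sigma)\mapsto\big(\sqrt{k_j}(\sigma_j+w_j\cdot y)\big)_j$ has Jacobian $|\det w_J|\prod_j\sqrt{k_j}$. It sends the product of a unit cube and $\{Q\le1\}$ to a sheared cylinder of volume $b_{m+1}\sqrt{\det B}$. Hence
\[
\operatorname{vol}\{Q\le1\}=\frac{b_{m+1}\sqrt{\det B}}{|\det w_J|\prod_j\sqrt{k_j}} .
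\]

By the linear Blaschke-Petkantschin formula \cite{SW}, $d-1$ independent uniform versors of $\R^d$, viewed in their span, have density $|\det w_J|/a_d$ relative to independent uniform versors of $\R^{d-1}$. The factor $|\det w_J|$ therefore cancels. The indicators that $J$ is maximizing sum to one, and we obtain (\ref{Gamma}).
\end{proof}

\subsection{Comparison of the Hessian with the single-node matrices}

All paths below are non-backtracking, and their edges are directed along the path.

\begin{lemma}\label{paths}
The following bounds hold with $C$ independent of $n$, $j$ and $\kappa$.

(a) The probability that some path of length $n$ from $o$ has at least $j$ edges with $k<\kappa$ is at most $(2Z)^n(C\sqrt\kappa)^j$.

(b) The probability that $\lmin(A_x)\le\omega^2$ both at $x=o$ and at another node of $B_n(o)$ is at most $CZ^n\omega^{2m}$.
\end{lemma}

\begin{proof}
The expected number of paths of length $n$ from $o$ is at most $Z^n$. Given a path, the regular branches hanging from it and the stars on it are independent and have their original laws.

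(a) Bound the stiffness of an edge $xy$ of the path from below by (\ref{cav}), keeping in $A_{y\setminus x}$ only $z_0-2\ge d$ regular branches off the path. These lower bounds are independent for different edges. By (\ref{sb}), each is less than $\kappa$ with probability at most $C\kappa^{(m-1)/2}\le C\sqrt\kappa$. There are at most $2^n$ choices of the $j$ edges.

(b) At each end of the path joining the two nodes, keep only $z_0-1$ regular branches off the path. This gives two independent events, each of probability at most $C\omega^m$. Sum over the paths of length at most $n$.
\end{proof}

For a displacement $u$ put $\phi_{xy}=k_{xy}(v_{xy}\cdot u_x)^2$, so that $u_x^TA_xu_x=\sum_y\phi_{xy}$. The basic inequality is, for $0\le\delta\le1$,
\begin{equation}
\phi_{xy}\le(1+\delta)\,e_{xy}^2+\Big(1-\frac{\delta k_{xy}}2\Big)\sum_{w\sim y,\ w\ne x}\phi_{yw}. \label{step}
\end{equation}
To prove it, write $k=k_{xy}$ and let $q=u_y^TA_{y\setminus x}u_y$ be the sum on the right. By (\ref{cav}), $(v_{yx}\cdot u_y)^2\le(k^{-1}-1)q$. Hence $\sqrt{\phi_{xy}}\le\sqrt k\,|e_{xy}|+\sqrt{(1-k)q}$. Now use the Cauchy-Schwarz inequality together with
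\[
\frac{k}{1+\delta}+\frac{1-k}{1-\delta k/2}\le1 .
\]

Iterating (\ref{step}) gives a Hardy-type inequality outside a very sparse set.

\begin{lemma}\label{hardy}
Fix $p,\eta>0$. For small $\omega$ there is a covariant set $W$ of density $O(\omega^p)$ such that every $u$ vanishing on $W$ satisfies
\begin{equation}
\sum_xu_x^TA_xu_x\le\omega^{-\eta}\,\En(u). \label{H}
\end{equation}
The degrees outside $W$ are bounded by a number depending only on $\omega$ and $\eta$.
\end{lemma}

\begin{proof}
Let $\kappa=\omega^{\eta/4}$, $V=\omega^{-\eta/4}$ and $\ell=\lceil8p/\eta\rceil$. Call a directed edge \emph{weak} if its stiffness is less than $\kappa$. Let $W$ consist of the nodes from which a path of $\ell$ weak edges starts, and of the nodes with $|B_{2\ell}(x)|>V$. Its density is $O(\omega^p)$, by Lemma \ref{paths}(a) and because $|B_{2\ell}(o)|$ has finite moments of all orders.

Since the degrees outside $W$ are at most $V$, it suffices to treat finitely supported $u$. Call a directed edge \emph{downward} if it points away from $o$, and \emph{upward} otherwise.

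For a downward edge, iterate (\ref{step}) with $\delta=1$. A term $\phi_{yw}$ vanishes when $y\in W$, so the iteration follows only paths which never have $\ell$ consecutive weak edges. An edge lying $j$ generations below the initial one thus receives a coefficient at most $2(1-\kappa/2)^{\lfloor j/\ell\rfloor}$. Each edge has at most one ancestor $j$ generations above it. Summing,
\begin{equation}
\sum_{xy\ \rm downward}\phi_{xy}\le\frac{4\ell}{\kappa}\,\En(u). \label{down}
\end{equation}

Now let $y_0\notin W$ be a node other than $o$, with ancestors $y_1,y_2,\dots$. If $y_1y_0$ is not weak, then
\[
\phi_{y_0y_1}\le(v_{y_0y_1}\cdot u_{y_0})^2\le2e_{y_0y_1}^2+2\phi_{y_1y_0}/\kappa .
\]
If $y_1y_0$ is weak, use (\ref{step}) with $\delta=0$. It bounds $\phi_{y_0y_1}$ by $e_{y_0y_1}^2$, plus downward terms at $y_1$, plus $\phi_{y_1y_2}$. Repeat the argument for $\phi_{y_1y_2}$.

The procedure ends at the root, or at an edge which is not weak, or after $\ell$ weak edges. In the last case $y_\ell\in W$ and the remaining term is zero. Consequently
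\[
\phi_{y_0y_1}\le\frac2\kappa\sum_{i=1}^\ell\ \sum_{c\ \text{child of}\ y_i}\big(e_{y_ic}^2+\phi_{y_ic}\big).
\]
A given node occurs among $y_1,\dots,y_\ell$ for at most $V$ nodes $y_0\notin W$, since all these lie within distance $2\ell$ of each other. With (\ref{down}), the left side of (\ref{H}) is at most
\[
\Big[\frac{4\ell}\kappa+\frac{2V}\kappa\Big(1+\frac{4\ell}\kappa\Big)\Big]\En(u)\le14\,\ell\,\omega^{-3\eta/4}\,\En(u).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The finiteness of $\Gamma$ follows from Lemma \ref{ball}. For $K=0$ the integrand in (\ref{Gamma}) is positive almost surely.

\emph{Upper bound.} Fix $\delta\in(0,1)$ and let $n=\lceil\log(1/\omega)/(8\log Z)\rceil$, so that $Z^{2n}\le C\omega^{-1/4}$. Let $W'$ be the set of nodes from which some path of length $n$ has at least $n/2$ edges with $k<\kappa_0$. By Lemma \ref{paths}(a) we can choose $\kappa_0>0$, independent of $\omega$, so that $W'$ has density $O(\omega^{m+2})$.

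For $x\notin W'$, iterate (\ref{step}) $n$ times, starting from all the edges at $x$. The product of the factors $1-\delta k/2$ along any path is at most $(1-\delta\kappa_0/2)^{n/2}\le\omega^\gamma$, with $\gamma>0$ independent of $\omega$. Thus
\begin{equation}
u_x^TA_xu_x\le(1+\delta)\sum_{\{y,w\}\subset B_n(x)}e_{yw}^2+\omega^\gamma\sum_{y\in B_n(x)}u_y^TA_yu_y. \label{loc}
\end{equation}

Choose $0<\eta<\min(\gamma,1/(8m))$, and take $W$ from Lemma \ref{hardy} with $p=m+2$. Call $x$ \emph{soft} if $\lmin(A_x)\le\omega^{2-2\eta}$. Let $W''$ be the set of soft nodes having another soft node within distance $2n$. By Lemma \ref{paths}(b), its density is at most
\[
C\omega^{2m(1-\eta)-1/4}\le C\omega^{2m-1/2}=o(\omega^{m+1}),
\]
where we used $m\ge2$.

Consider the displacements $u$ which vanish on $W\cup W'\cup W''$ and for which each $u_x$ is orthogonal to the eigenvectors of $A_x$ with eigenvalue at most $(1+2\delta)\omega^2$. For the nodes which are not soft, (\ref{H}) gives
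\[
\omega^2\sum_{x\ \text{not soft}}|u_x|^2\le\omega^{2\eta}\sum_xu_x^TA_xu_x\le\omega^\eta\,\En(u).
\]
The soft nodes with $u_x\ne0$ have disjoint balls $B_n(x)$. Summing (\ref{loc}) over them and using (\ref{H}) again,
\[
(1+2\delta)\,\omega^2\sum_{x\ \rm soft}|u_x|^2\le\big(1+\delta+\omega^{\gamma-\eta}\big)\En(u).
\]
For small $\omega$ these two bounds imply $\En(u)>\omega^2\|u\|^2$ for all nonzero $u$ in this subspace. By (\ref{up}) and Lemma \ref{local},
\[
d\,\Phi(\omega)\le\E\,\mathcal N\big(\sqrt{1+2\delta}\,\omega\big)+o(\omega^{m+1})=\Big((1+2\delta)^{(m+1)/2}\,\Gamma+o(1)\Big)\omega^{m+1}.
\]
Now let $\delta\to0$.

\emph{Lower bound.} Fix $n$, and define $k^{(n)}_{xy}$ like $k_{xy}$, but with $u$ supported in $B_n(x)$. Then $k^{(n)}_{xy}\downarrow k_{xy}$. Let $A^{(n)}_x\ge A_x$ be the corresponding matrix. The number $\xi^TA^{(n)}_x\xi$ is the least energy of a displacement supported in $B_n(x)$ and equal to $\xi$ at $x$. So if $\lmin(A^{(n)}_x)\le\omega^2$, there is a nonzero $\psi$ supported in $B_n(x)$ with $\En(\psi)\le\omega^2\|\psi\|^2$.

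Since $k^{(n)}\ge k$, the proof of Lemma \ref{local} applies to $A^{(n)}_o$. Such nodes therefore have density $(\Gamma_n+o(1))\omega^{m+1}$, where $\Gamma_n$ is (\ref{Gamma}) with $k^{(n)}$ in place of $k$. Discard those having another such node within distance $2n+1$. By Lemma \ref{paths}(b) this removes a density $O(\omega^{2m})$.

The remaining vectors $\psi$ have disjoint and non-adjacent supports, so $\En(u)\le\omega^2\|u\|^2$ on their span. By (\ref{low}), $d\,\Phi(\omega)\ge(\Gamma_n+o(1))\omega^{m+1}$. Finally $\Gamma_n\to\Gamma$ by dominated convergence. \qed

\section{The model with angular cutoff}

In this section $\zeta=0$, so that $Z=z_0$ and $m=Z-d$. Let $\Omega$ be the closure of the set of admissible stars. It is the support of the law of a star.

\subsection{The tail of the density of states}

\begin{theorem}\label{tails}
Let $Z>2d$ and $K>0$.

(a) If some admissible star lies in a hyperplane, then $\Gamma>0$, and $\Phi(\omega)\sim(\Gamma/d)\,\omega^{Z-d+1}$.

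(b) If no star of $\Omega$ lies in a hyperplane, but $Z-1$ versors of some admissible star do, then $\Phi(\omega)=\omega^{2(Z-d)+o(1)}$.

(c) If no star of $\Omega$ has $Z-1$ versors in a hyperplane, then $\Phi(\omega)=O(\omega^p)$ for every $p$.
\end{theorem}

\begin{proof}
In case (a), $f(w)>0$ on a nonempty open set, and Theorem \ref{main} applies. For the other cases, apply (\ref{up}) and (\ref{H}) to the displacements vanishing on $W$ and on the soft nodes. For all $p,\eta>0$ this gives
\begin{equation}
\Phi(\omega)\le\Prob\big(\lmin(A_o)\le\omega^{2-2\eta}\big)+O(\omega^p). \label{crude}
\end{equation}

(b) By compactness there is $c>0$ such that $\max_j|v_j\cdot\xi|\ge c$ for all stars of $\Omega$ and all versors $\xi$. So $\lmin(A_o)\le s^2$ implies that, for some neighbor $y$, both $k_{oy}\le s^2/c^2$ and $\lmin(A_{o\setminus y})\le s^2$. These two events are independent. Each has probability $O(s^m)$ by Lemma \ref{ball}. With (\ref{crude}) this proves the upper bound.

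For the lower bound consider an edge $xy$. With probability at least $c's^m$, the other $Z-1$ versors at $x$ satisfy $|v_{xw}\cdot\nu_x|\le s$ for some versor $\nu_x$. Indeed, near the given admissible star, $d-1$ of them can be chosen freely and the other $m$ placed within $s$ of their span. The same holds independently at $y$.

When both events occur, choose $u_x=a\nu_x$ and $u_y=b\nu_y$ with $a^2+b^2=1$ and $e_{xy}=0$. This displacement has energy at most $Zs^2$. Since the degree is bounded, a random thinning makes the supports disjoint and non-adjacent at the cost of a constant factor. Then (\ref{low}) with $s=\omega/\sqrt Z$ gives $\Phi(\omega)\ge c''\omega^{2m}$.

(c) Now the bound $\max_j|v_j\cdot\xi|\ge c$ holds for any $Z-1$ versors of a star. The first argument of (b), applied to $A_{y\setminus x}$ and combined with (\ref{cav}), gives $F(s)\le Cs^{m-1}F(Cs)$ for $F(s)=\Prob(k\le s^2)$. By induction $F(s)=O(s^p)$ for all $p$. Since $\lmin(A_o)\ge c^2\min_yk_{oy}$, the claim follows from (\ref{crude}).
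\end{proof}

In $d=3$ the three cases are $K<K'$, $K'<K<K''$ and $K>K''$, with
\[
K'=1-\cos\frac{2\pi}{Z},\qquad K''=1-\cos\frac{2\pi}{Z-1}.
\]
For $Z=7$ one has $K'=0.3765$ and $K''=1/2$. Thus $\Phi(\omega)\propto\omega^5$ survives at the value $K\simeq0.3$ preferred in \cite{pernici}. At $K'$ the exponent jumps from $5$ to $8$.

\subsection{The lower edge of the spectrum}

\begin{theorem}\label{edge}
For $Z>2d$ the lowest frequency in the support of the DOS is $\sqrt{\lambda_*}$, where
\begin{equation}
\lambda_*=\sup_{0<k<1}\ \min_{v\in\Omega,\ j}\ \lmin\Big(k\sum_{i\ne j}v_iv_i^T-\frac k{1-k}\,v_jv_j^T\Big). \label{lstar}
\end{equation}
In particular there is a gap if and only if
\begin{equation}
(v_j\cdot\xi)^2<\sum_{i\ne j}(v_i\cdot\xi)^2\qquad\text{for all } v\in\Omega,\ \text{all } j \text{ and all }\xi\ne0. \label{gap}
\end{equation}
\end{theorem}

\begin{proof}
Apply the inequality $(a+b)^2\ge ka^2-\frac k{1-k}b^2$ to each $e_{xy}^2$, with $a$ the term belonging to the parent. Collecting the terms at each node gives $M\ge\lambda_*$. Letting $k\to0$ in (\ref{lstar}) shows that $\lambda_*\ge0$.

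Conversely, suppose that the spectral density has no weight below some $\lambda>0$. Since $\tau$ is faithful, $M\ge\lambda$ almost surely. Any finite assignment of stars from $\Omega$ is approximated with positive probability. So $\En(u)\ge\lambda\|u\|^2$ for every such assignment and every finitely supported $u$. Define the nondecreasing function
\[
\Psi(k)=\inf_{v\in\Omega,\ j,\ u\in\R^d}\Big[(1+v_j\cdot u)^2+k\sum_{i\ne j}(v_i\cdot u)^2-\lambda|u|^2\Big],
\]
and let $k_0=1$, $k_{n+1}=\Psi(k_n)$. Since $\Psi(1)<1$, this sequence is nonincreasing.

The number $k_n$ is the infimum of $\En-\lambda\|u\|^2$ on a branch of depth $n$ loaded by a unit displacement, over the stars and the displacements in the branch. If $k_n\le0$, attaching $Z$ such branches to a displaced node would make $\En-\lambda\|u\|^2$ negative. Hence $k_n\downarrow k$ with $0\le k<1$, and exchanging two infima gives $\Psi(k)=k$. By homogeneity,
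\[
(a+v_j\cdot u)^2-ka^2+k\sum_{i\ne j}(v_i\cdot u)^2\ge\lambda|u|^2
\]
for all $a$, $u$, $j$ and $v\in\Omega$. Minimizing over $a$ shows that the matrix in (\ref{lstar}) is at least $\lambda$. Therefore $k>0$ and $\lambda\le\lambda_*$.

If $\lambda_*>0$, then (\ref{gap}) holds because $1/(1-k)>1$. If (\ref{gap}) holds, compactness shows that the minimum in (\ref{lstar}) is positive for small $k$.
\end{proof}

In $d=3$ take the star formed by the north pole and a square antiprism with vertices at heights $\pm1/\sqrt8$. Its largest scalar product is $7/(8\sqrt2)-1/8<0.494$, so it is admissible for all $K\le1/2$. With $v_j=\xi$ the pole, both sides of (\ref{gap}) equal $1$. The condition fails, and it still fails after removing one or two vertices of the antiprism.

Hence \emph{for $d=3$, $Z=7,8,9$ and $K\le1/2$ there is no gap}. The argument uses only the support of the law of the stars. The gap reported in \cite{pernici} is thus not a feature of the infinite model with uniformly distributed admissible stars. Its appearance in finite samples is consistent with Theorem \ref{tails}: the values $K=0.47$ for $Z=8$ and $K=0.42$ for $Z=9$ used there fall under case (c).

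\subsection{The shifted Kesten-McKay density of states}

A star is a \emph{tight frame} if $S_x=\sum_yv_{xy}v_{xy}^T$ equals $tI$, where $t=Z/d$. Matrix-weighted graphs with this property, and their non-integer degree $t$, were considered in \cite{hansen}. A Kesten-McKay law with real parameter appears in a different problem on tight frames in \cite{MMP}.

The next statement is deterministic. It therefore applies to versors produced by any algorithm, including that of \cite{pernici}.

\begin{theorem}\label{skm}
Let $Z\ge2d$. Take simple $Z$-regular graphs on $N\to\infty$ nodes, with $o(N)$ cycles of each fixed length and with arbitrary contact versors. Put
\[
\Delta_N^2=\frac1{dN}\sum_x\tr(S_x-tI)^2 .
\]
The DOS converges weakly to $D_{\rm SKM}(\omega;t)$ if and only if $\Delta_N\to0$.
\end{theorem}

\begin{proof}
Write $M=S+H$, where $S$ is block diagonal with blocks $S_x$, and $H_{xy}=v_{xy}v_{yx}^T$ for $x\sim y$. The spectrum of $M$ lies in $[0,2Z]$, with mean $t$ and variance $t+\Delta_N^2$. The shifted Kesten-McKay law has variance $t$. So $\Delta_N\to0$ is necessary.

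For sufficiency we adapt the method of non-backtracking polynomials \cite{sodin}. Let $H_n$ be the sum of the products of blocks of $H$ along non-backtracking walks of length $n$. For $w\sim x$,
\[
\sum_{y\sim x,\ y\ne w}H_{xy}H_{yx}H_{xw}=(S_x-v_{xw}v_{xw}^T)H_{xw}=(S_x-I)H_{xw}.
\]
It follows that $H_1=H$, $H_2=H^2-S$, and $H_{n+1}=HH_n-(S-I)H_{n-1}$ for $n\ge2$.

Define polynomials by $p_1(x)=x$, $p_2(x)=x^2-t$ and $p_{n+1}=xp_n-(t-1)p_{n-1}$. They are the orthogonal polynomials of the Kesten-McKay law with parameter $t$, whose moments are thus fixed by the conditions that each $p_n$, $n\ge1$, has mean zero.

Comparing the two recursions, $H_n-p_n(M-t)$ has Hilbert-Schmidt norm at most $C_n\Delta_N\sqrt{dN}$. Since there are few short cycles, $\tr H_n=o(N)$. Hence
\[
\Big|\frac1{dN}\tr p_n(M-t)\Big|\le C_n\Delta_N+o(1),
\]
and all the moments converge when $\Delta_N\to0$.
\end{proof}

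For independent versors $\Delta_N^2\to t(1-1/d)$, so the DOS is not the SKM DOS for any $d\ge2$. The cutoff brings the DOS to the SKM form exactly when it drives the stars to tight frames. This happens, for instance, as $K$ tends to its largest possible value for $d=2$ (regular polygons), and for $d=3$ with $Z=6$ or $12$ (octahedron and icosahedron). For tight frames (\ref{lstar}) reduces to the SKM edge $(\sqrt{t-1}-1)^2$. By continuity a true gap does open near these limits when $Z>2d$.

\section{Conclusion}

For random elastic networks with $z_0\ge2d$ and $Z>2d$, the lowest frequencies are counted, to leading order, by single spheres with nearly coplanar contacts. The cumulative function is asymptotic to $(\Gamma/d)\,\omega^{z_0-d+1}$. The rest of the network enters only through the static stiffnesses in (\ref{Gamma}).

An angular cutoff leaves the exponent unchanged as long as coplanar stars are allowed. It then raises the exponent to $2(Z-d)$, and then makes the tail smaller than any power. A true gap opens only under the local condition (\ref{gap}). The SKM DOS is the limit for $\zeta\to0$ in $d=1$, and on regular networks in any $d$ it characterizes asymptotically tight stars.

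Our asymptotic results concern the cumulative function, and we have not proved that they can be differentiated to give $D(\omega)$ pointwise. The low-frequency behavior at the isostatic point, for networks with $z_0<2d$, and at the threshold values of $K$ in Theorem \ref{tails} remains open.

\end{document}
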